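\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title{\bf\Large Nonradial normalized solutions via a dilation invariant functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small
We give a short proof of the theorems of Jeanjean and Lu on the existence and multiplicity of nonradial solutions to
\[
 -\Delta u=f(u)-\mu u\quad\text{in }\R^N,\qquad \int_{\R^N}u^2\,dx=m,\qquad u\in H^1(\R^N),
\]
where $N\geq4$ and $f$ is a general odd, mass subcritical nonlinearity. The energy is extended from the constraint so as to be constant along dilations. The derivative of the extension contains an explicit multiplier, which is positive at negative energy. The proof uses neither the Poho\v{z}aev identity, nor a deformation flow, nor the Berestycki--Lions construction of odd mappings. Applied to a symmetry class of Ji and Luo, it also gives multiplicity for $N=5$.}

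\section{Introduction}\label{sect:intro}

This note is concerned with the problem
\begin{equation}\tag{$P_m$}\label{P}
 \left\{
 \begin{aligned}
  &-\Delta u=f(u)-\mu u\quad\text{in }\R^N,\\
  &u\in S_m:=\Big\{v\in H^1(\R^N)~\Big|~\int_{\R^N}v^2\,dx=m\Big\},
 \end{aligned}
 \right.
\end{equation}
in which the mass $m>0$ is prescribed and $\mu\in\R$ is one of the unknowns. Its solutions, called \emph{normalized solutions}, describe standing waves of nonlinear Schr\"odinger equations. The associated energy is
\[
 I(u):=\frac12\int_{\R^N}|\nabla u|^2dx-\int_{\R^N}F(u)\,dx,\qquad F(t):=\int_0^tf(s)\,ds.
\]
We deal with the mass subcritical case, where $I$ has a finite infimum on every $S_m$. Minimizers were studied in \cite{CL82,Li84,Sh14}, among many other works, and multiple radial solutions in \cite{HT19}. Nonradial solutions were found by Jeanjean and Lu \cite{JL19}. Our purpose is to give a simpler proof of both of their main theorems, with the same hypotheses and conclusions.

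Throughout, $N\geq4$, $2^*:=2N/(N-2)$, $p:=2+4/N$, and
\begin{itemize}
 \item[$(f1)$] $f:\R\to\R$ is continuous;
 \item[$(f2)$] $f(t)=o(t)$ as $t\to0$;
 \item[$(f3)$] $f(t)=o(|t|^{q-1})$ as $|t|\to\infty$ for some $q<2^*$, and $\limsup_{|t|\to\infty}f(t)t/|t|^p\leq0$;
 \item[$(f4)$] $F(\zeta)>0$ for some $\zeta>0$;
 \item[$(f5)$] $f$ is odd.
\end{itemize}
Increasing $q$ if necessary, we take $q>2$. Some statements require the further condition
\begin{equation}\label{key}
 F(t)/|t|^p\to+\infty\qquad\text{as }t\to0.
\end{equation}

Fix an integer $M$ with $2\leq M\leq N/2$ and write $x=(x_1,x_2,x_3)\in\R^M\times\R^M\times\R^{N-2M}$, the last block being absent if $N=2M$. Let $X_1$ be the space of those $u\in H^1(\R^N)$ which are $\mathcal O(M)$-invariant in each of $x_1$ and $x_2$ and satisfy
\[
 u(x_2,x_1,x_3)=-u(x_1,x_2,x_3).
\]
Let $X_2$ consist of the functions in $X_1$ which are also $\mathcal O(N-2M)$-invariant in $x_3$. All nonzero elements of these spaces are nonradial and change sign.

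\begin{theorem}[{\cite[Theorem 1.1]{JL19}}]\label{thm:one}
Let $N\geq4$ and let $(f1)$--$(f5)$ hold. Then $E_m:=\inf_{S_m\cap X_1}I$ is a finite, continuous and nonincreasing function of $m>0$, with the following properties.
\begin{itemize}
 \item[$(i)$] There is a unique $m^*\in[0,\infty)$ such that $E_m=0$ for $0<m\leq m^*$ and $E_m<0$ for $m>m^*$.
 \item[$(ii)$] For $m>m^*$ the infimum is attained at a nonradial solution $w\in X_1$ of \eqref{P}.
 \item[$(iii)$] For $0<m<m^*$ the infimum is not attained.
 \item[$(iv)$] Condition \eqref{key} implies $m^*=0$.
\end{itemize}
\end{theorem}

For the second theorem, denote by $\G$ the genus (see Section \ref{sect:functional}) and put, for $k\geq1$,
\[
 E_{m,k}:=\inf\Big\{\sup_AI~\Big|~A\subset S_m\cap X_2\text{ is closed},~A=-A,~\G(A)\geq k\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{JL19}}]\label{thm:many}
Let $N\geq4$, $N-2M\neq1$, and let $(f1)$--$(f5)$ hold.
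\begin{itemize}
 \item[$(i)$] One has $-\infty<E_{m,1}\leq E_{m,2}\leq\cdots\leq0$ for every $m>0$.
 \item[$(ii)$] Each $E_{m,k}$ is a continuous and nonincreasing function of $m$.
 \item[$(iii)$] For each $k$ there is a unique $m_k\in[0,\infty)$ such that $E_{m,k}=0$ for $0<m\leq m_k$ and $E_{m,k}<0$ for $m>m_k$. In the latter case \eqref{P} has distinct nonradial solutions $w_1,\dots,w_k\in X_2$ with $I(w_j)=E_{m,j}$.
 \item[$(iv)$] Under \eqref{key} all the $m_k$ vanish, and for every $m>0$ there is a sequence of distinct nonradial solutions $w_k\in X_2$ of \eqref{P} with $I(w_k)=E_{m,k}<0$ and $I(w_k)\to0$.
\end{itemize}
\end{theorem}

These symmetry classes come from work on the equation without mass constraint by Bartsch and Willem \cite{BW93}, Lorca and Ubilla \cite{LU04} and Mederski \cite{Me20}. In \cite{JL19}, Theorem \ref{thm:many} rests on three substantial tools. A deformation lemma on the manifold $S_m$ produces Palais--Smale sequences. The Poho\v{z}aev identity, which needs elliptic regularity, gives the sign of the limiting Lagrange multiplier. Finally, the odd mappings of Berestycki and Lions \cite[Theorem 10]{BeL83}, combined with a cut-off estimate, show that the levels are negative. Theorem \ref{thm:one} is obtained there from the Brezis--Lieb theorem and a strict subadditivity argument.

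Related proofs have similar ingredients. The treatments of minimizers in \cite{JL22} and by Schino \cite{Sc22}, who works on the $L^2$ ball and includes the space $X_1$, also go through splitting and strict subadditivity. The method of \cite{HT19,IT19}, which develops an idea of \cite{Je97}, builds the Poho\v{z}aev identity into the Palais--Smale sequences, by means of a deformation flow on a space with an additional scaling variable.

Our proof is organized around one functional: $\Phi_m(u)$ is the energy of the unique dilate $u(\lambda\,\cdot)$ which has mass $m$. There are four simplifications.
\begin{itemize}
 \item On $S_m$ one has $\Phi_m'(u)=-\Delta u+\mu(u)u-f(u)$ with an explicit $\mu(u)\geq-2I(u)/m$. Compactness at negative levels then amounts to inverting $-\Delta+\mu$ (Lemma \ref{lem:PS}). The multiplier rule and the Poho\v{z}aev identity are not needed.
 \item Returning to $S_m$ by a dilation does not change $\Phi_m$. A single gradient step followed by this dilation replaces the deformation lemma (Lemma \ref{lem:step}).
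 \item Sets of large genus and negative energy are obtained by applying $v\mapsto\zeta\tanh(nv)$ to a sphere of polynomials. The verification is an application of dominated convergence (Lemma \ref{lem:levels}).
 \item The formula for $\Phi_m$ shows that $I(u)-\frac{E_m}{m}\int u^2$ is positive on functions in $X_1$ with mass in $(0,m)$. As a result, any nonzero weak limit of a minimizing sequence is a minimizer (Subsection \ref{subsect:one}).
\end{itemize}
Beyond basic functional analysis, we take for granted only the Sobolev and Rellich theorems, the continuity of superposition operators between Lebesgue spaces, and the properties of the genus in Proposition \ref{prop:genus}.

\begin{remark}
Several ideas below are borrowed. The use of the genus is that of classical Lusternik--Schnirelmann theory \cite{Ra86}, as in \cite{JL19}. Lemma \ref{lem:lions} $(ii)$ is an argument of Lions \cite{Li82,Li84}, used for $X_1$ in \cite{Me20,JL19}. Comparing masses by dilation is standard \cite{Sh14,JL19}, and a version of \eqref{compare} gives the continuity of the infimum in \cite[Lemma 2.2]{JL22}. Composing the energy with a scaling projection is familiar for the Poho\v{z}aev manifold, see for instance \cite{JL20}; here we project onto $S_m$ itself. The argument in Subsection \ref{subsect:one} is of the type introduced by Brezis and Lieb \cite{BrL83}, and the integral formula used there is a known device, see for instance \cite{Me20}. Our test functions resemble the sweepouts used for the Allen--Cahn equation \cite{GG18}.
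\end{remark}

Section \ref{sect:functional} introduces $\Phi_m$ and the minimax levels, and Section \ref{sect:prelim} contains four lemmas. The two theorems are proved in Section \ref{sect:proofs}. Section \ref{sect:five}, which is not needed for them, treats multiplicity in dimension five.

\section{A dilation invariant functional}\label{sect:functional}

We write $\|\cdot\|$ for the norm of $H^1:=H^1(\R^N)$, $H^{-1}$ for its dual, and $|\cdot|_r$ for the norm of $L^r(\R^N)$. The letter $X$ stands for $X_1$ or, provided that $N-2M\neq1$, for $X_2$. Set
\[
 D(u):=\frac12|\nabla u|_2^2,\qquad V(u):=\int_{\R^N}F(u)\,dx,
\]
so that $I=D-V$. By our hypotheses, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{growth}
 |f(t)|\leq\varepsilon|t|+C_\varepsilon|t|^{q-1},\qquad F(t)\leq C_\varepsilon t^2+\varepsilon|t|^p\qquad(t\in\R).
\end{equation}
Hence $V\in C^1(H^1,\R)$, and $V'(u)=f(u)\in H^{-1}$ is bounded on bounded sets.

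For $t>0$ let $t\star u:=u(t^{-1/N}\cdot)$. This operation preserves $X$, multiplies $|u|_2^2$ and $V(u)$ by $t$, and multiplies $D(u)$ by $t^{1-2/N}$. It is jointly continuous on $(0,\infty)\times H^1$, since the linear operators $u\mapsto t\star u$ are locally uniformly bounded and $t\mapsto t\star u$ is continuous for $u\in C_c^\infty(\R^N)$. Given $m>0$, we define for $u\in H^1\setminus\{0\}$
\begin{equation}\label{Phi}
 t_u:=\frac{m}{|u|_2^2},\qquad R_m(u):=t_u\star u,\qquad \Phi_m(u):=I(R_m(u))=t_u^{1-2/N}D(u)-t_uV(u).
\end{equation}
Thus $R_m$ is an odd continuous retraction of $X\setminus\{0\}$ onto $S_m\cap X$, the functional $\Phi_m$ is even and equals $I$ on $S_m$, and
\begin{equation}\label{compare}
 \frac{\Phi_m(u)}{m}=\frac{I(u)}{s}+\frac{(s/m)^{2/N}-1}{s}\,D(u)\qquad\text{for }u\in S_s.
\end{equation}

\begin{lemma}\label{lem:Phi}
The functional $\Phi_m$ is of class $C^1$ on $H^1\setminus\{0\}$, and
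\begin{equation}\label{dPhi}
 \begin{aligned}
 \Phi_m'(u)&=-t_u^{1-2/N}\Delta u+\mu(u)u-t_uf(u),\\
 \mu(u)&:=\frac{2}{|u|_2^2}\Big(\frac2N\,t_u^{1-2/N}D(u)-\Phi_m(u)\Big).
 \end{aligned}
\end{equation}
In particular, every $u\in S_m$ with $\Phi_m'(u)=0$ solves \eqref{P}. Moreover, the $H^1$-gradient $\grad\Phi_m$ maps $X\setminus\{0\}$ into $X$.
\end{lemma}

\begin{proof}
Differentiate the last expression in \eqref{Phi}, noting that the derivative of $u\mapsto t_u$ is $-2t_u|u|_2^{-2}u\in H^{-1}$. This gives \eqref{dPhi}, and $t_u=1$ on $S_m$. The last claim is the Hilbert space case of symmetric criticality \cite{Pa79}. Indeed, $X$ is the common fixed space of a family of isometries $Tu=\pm u\circ g$ with $g\in\mathcal O(N)$. Each of them preserves $\Phi_m$, and therefore commutes with its gradient.
\end{proof}

Let $\Sigma$ be the family of closed sets $A\subset X$ with $A=-A$ and $0\notin A$. The genus $\G(A)$ is the least $k$ for which there is an odd continuous map $A\to\R^k\setminus\{0\}$; it is $\infty$ if there is no such $k$, and $\G(\emptyset)=0$.

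\begin{proposition}[{see \cite[Section 7]{Ra86}}]\label{prop:genus}
Let $A,B\in\Sigma$.
\begin{itemize}
 \item[$(G1)$] If there is an odd continuous map $A\to B$, then $\G(A)\leq\G(B)$.
 \item[$(G2)$] $\G(A\cup B)\leq\G(A)+\G(B)$.
 \item[$(G3)$] If $A$ is compact, it has an open symmetric neighborhood $U$ in $X$ such that $\overline U\in\Sigma$ and $\G(\overline U)=\G(A)<\infty$.
 \item[$(G4)$] The unit sphere of a $k$-dimensional subspace, for any norm, has genus $k$. A finite set has genus at most $1$.
\end{itemize}
\end{proposition}

To handle both theorems at once, set
\[
 L_m^c:=\{u\in S_m\cap X~|~I(u)\leq c\},\qquad c_k(m):=\inf\{c\in\R~|~\G(L_m^c)\geq k\}.
\]
For $X=X_1$ we have $c_1(m)=E_m$. For $X=X_2$ we have $c_k(m)=E_{m,k}$, by $(G1)$. If $\Phi_m\leq c$ on $A\in\Sigma$, then $R_m$ maps $A$ into $L_m^c$, so $(G1)$ also gives
\begin{equation}\label{test}
 c_k(m)\leq\sup_A\Phi_m\qquad\text{for all }A\in\Sigma\text{ with }\G(A)\geq k.
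\end{equation}

\section{Preliminary results}\label{sect:prelim}

Put $Z:=\{0\}\times\{0\}\times\R^{N-2M}$ if $X=X_1$, and $Z:=\{0\}$ if $X=X_2$. Translations by elements of $Z$ preserve $X$.

\begin{lemma}\label{lem:lions}
\begin{itemize}
 \item[$(i)$] The set $\{u\in H^1~|~|u|_2^2\leq m,~I(u)\leq c\}$ is bounded for all $m>0$ and $c\in\R$, and $I$ is bounded below on $S_m$.
 \item[$(ii)$] If $\{u_n\}$ is bounded in $X$ and $|u_n|_q\not\to0$, then along a subsequence $u_n(\cdot+z_n)\rightharpoonup w\neq0$ for suitable $z_n\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Tile $\R^N$ by unit cubes $Q$. The H\"older and Sobolev inequalities on each cube give
\begin{equation}\label{cubes}
 |u|_p^p\leq\sum_Q\|u\|_{L^2(Q)}^{4/N}\|u\|_{L^{2^*}(Q)}^2\leq C\|u\|^2\sup_Q\|u\|_{L^2(Q)}^{4/N}.
\end{equation}

$(i)$ If $|u|_2^2\leq m$, then $V(u)\leq C_\varepsilon m+\varepsilon Cm^{2/N}(2D(u)+m)$ by \eqref{growth} and \eqref{cubes}. Taking $\varepsilon$ small, we get $I(u)\geq\frac12D(u)-C'$ with $C'$ independent of $u$.

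$(ii)$ The sequence is bounded in $L^2$ and $L^{2^*}$, so $|u_n|_p\not\to0$ by interpolation. By \eqref{cubes}, along a subsequence there are unit cubes $Q_n$ with $\int_{Q_n}u_n^2\,dx\geq\delta>0$. Let $y_n$ be the center of $Q_n$ and $z_n$ its orthogonal projection on $Z$. Suppose that $y_n-z_n$ is unbounded. Then so is one of its blocks, and $u_n$ is invariant under the rotations of this block, whose dimension is at least $2$. These rotations produce, for suitable $n$, arbitrarily many disjoint copies of $Q_n$, each carrying mass at least $\delta$. This contradicts the $L^2$ bound. Hence all the cubes $Q_n-z_n$ lie in one ball, and by Rellich's theorem every weak limit point of $u_n(\cdot+z_n)$ is nonzero.
\end{proof}

\begin{lemma}\label{lem:f}
If $u_n\rightharpoonup u$ in $X$, then $f(u_n)\rightharpoonup f(u)$ in $H^{-1}$. If $X=X_2$, the latter convergence is strong.
\end{lemma}

\begin{proof}
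Truncating $f(t)$ at $\pm\varepsilon|t|$ and using \eqref{growth}, write $f=h+g$ with $h,g$ continuous, $|h(t)|\leq\varepsilon|t|$ and $|g(t)|\leq C_\varepsilon|t|^{q-1}$. The $H^{-1}$ norm of $h(u_n)-h(u)$ is $O(\varepsilon)$ uniformly in $n$, so it suffices to treat $g$. Let $q':=q/(q-1)$. The sequence $g(u_n)$ is bounded in $L^{q'}$ and, by Rellich's theorem, tends to $g(u)$ in $L^{q'}_{\rm loc}$. It therefore converges weakly in $L^{q'}\subset H^{-1}$. If $X=X_2$, then $Z=\{0\}$ and Lemma \ref{lem:lions} $(ii)$, applied to $u_n-u$, shows that $u_n\to u$ in $L^q$. Thus $g(u_n)\to g(u)$ in $L^{q'}$.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $k\geq1$.
\begin{itemize}
 \item[$(i)$] $-\infty<c_k(m)\leq0$ for all $m>0$, and $c_k(m)<0$ for all $m>0$ if \eqref{key} holds.
 \item[$(ii)$] $c_k(m)<0$ for large $m$.
 \item[$(iii)$] The function $c_k$ is continuous and nonincreasing.
\end{itemize}
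Consequently $\{m>0~|~c_k(m)<0\}$ is an open half-line, and $c_k$ vanishes outside it.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of $\R^N$, let $P(x):=|x_1|^2-|x_2|^2$, and set
\[
 W:=\operatorname{span}\big\{P(x)(1-|x|^2)_+^j~\big|~1\leq j\leq k\big\}\subset X,\qquad A:=W\cap S_1.
\]
The elements of $W$ are Lipschitz functions vanishing outside $B$, and $\dim W=k$. So $A$ has genus $k$ and is compact, both in $H^1$ and in $W^{1,\infty}$. Each $v\in A$ coincides on $B$ with a nonzero polynomial, whence $v\neq0$ almost everywhere in $B$.

$(i)$ The lower bound follows from Lemma \ref{lem:lions} $(i)$. For $v\in A$ and $\varepsilon>0$,
\[
 \Phi_m(\varepsilon v)=m\varepsilon^{4/N}\big(m^{-2/N}D(v)-\varepsilon^{-p}V(\varepsilon v)\big).
\]
Let $\varepsilon\to0$. Since $A$ is bounded in $L^\infty$, $(f2)$ gives $\varepsilon^{-2}V(\varepsilon v)\to0$, and hence $\Phi_m(\varepsilon v)\to0$, uniformly on $A$. Under \eqref{key}, since $\min_A|v|_p>0$, we also have $\varepsilon^{-p}V(\varepsilon v)\to+\infty$ uniformly on $A$. Both claims follow by applying \eqref{test} to $\varepsilon A$.

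$(ii)$ The maps
\[
 h_n:A\to X\setminus\{0\},\qquad h_n(v):=\zeta\tanh(nv),
\]
are odd and continuous, so $h_n(A)$ is a compact set of genus at least $k$. We claim that $V>0$ on $h_n(A)$ for some $n$. Otherwise there are $v_n\in A$ with $V(h_n(v_n))\leq0$, and along a subsequence $v_n\to v\in A$ uniformly. Then $|h_n(v_n)|\to\zeta$ almost everywhere in $B$. As $F$ is even, dominated convergence yields $V(h_n(v_n))\to F(\zeta)|B|>0$, a contradiction. Fix such an $n$. By \eqref{Phi} and compactness, $\Phi_m\leq Cm^{1-2/N}-\delta m$ on $h_n(A)$, with $C,\delta>0$ independent of $m$. Now use \eqref{test}.

$(iii)$ Let $s,m\in[a,b]\subset(0,\infty)$ and $c_k(s)<c\leq1$. Then $\G(L_s^c)\geq k$, and by Lemma \ref{lem:lions} $(i)$ we have $D\leq C_b$ on $L_s^c$, with $C_b$ independent of $s$ and $c$. Apply \eqref{test} to $L_s^c$, use \eqref{compare}, and let $c$ decrease to $c_k(s)$. This gives
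\[
 \frac{c_k(m)}{m}\leq\frac{c_k(s)}{s}+\frac{C_b}{a}\big((s/m)^{2/N}-1\big)_+.
\]
Since $s$ and $m$ may be exchanged, $c_k$ is continuous. For $s<m$ we get $c_k(m)\leq\frac ms c_k(s)\leq c_k(s)$.
\end{proof}

\begin{lemma}\label{lem:PS}
Let $X=X_2$. Any sequence $\{u_n\}\subset S_m\cap X$ with $I(u_n)\to c<0$ and $\Phi_m'(u_n)\to0$ in $H^{-1}$ has a convergent subsequence.
\end{lemma}

\begin{proof}
The sequence is bounded by Lemma \ref{lem:lions} $(i)$. In view of \eqref{dPhi}, along a subsequence $u_n\rightharpoonup u$ and $\mu(u_n)\to\mu\geq-2c/m>0$. By \eqref{dPhi} and Lemma \ref{lem:f}, $(-\Delta+\mu)u_n\to f(u)$ in $H^{-1}$. Since $-\Delta+\mu:H^1\to H^{-1}$ is an isomorphism, $u_n$ converges in $H^1$.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:many}}\label{subsect:many}

Here $X=X_2$. We fix $m>0$ and drop it from $\Phi_m$ and $L_m^c$. For $c<0$, the set
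\[
 K^c:=\{u\in S_m\cap X~|~I(u)=c,~\Phi'(u)=0\}
\]
is symmetric, is compact by Lemma \ref{lem:PS}, and consists of solutions of \eqref{P} by Lemma \ref{lem:Phi}.

\begin{lemma}\label{lem:step}
For every $c<0$ there is $\varepsilon>0$ such that $\G(L^{c+\varepsilon})\leq\G(L^{c-\varepsilon})+\G(K^c)$.
\end{lemma}

\begin{proof}
Choose $U\supset K^c$ as in $(G3)$, with $U=\emptyset$ if $K^c=\emptyset$, and consider the odd continuous maps
\[
 \eta_n(u):=u-n^{-1}\grad\Phi(u).
\]
By \eqref{dPhi}, $\grad\Phi$ is bounded on the bounded set $L^0\subset S_m$. Hence, for large $n$ and all $u\in L^0$, the segment from $u$ to $\eta_n(u)$ lies in $X\setminus\{0\}$. We claim that, for large $n$,
\begin{equation}\label{descent}
 \Phi(\eta_n(u))\leq c-n^{-2}\qquad\text{for all }u\in L^{c+n^{-2}}\setminus U.
\end{equation}
Granting this, put $\varepsilon:=n^{-2}$. Then $R_m\circ\eta_n$ maps $L^{c+\varepsilon}\setminus U$ into $L^{c-\varepsilon}$, and $(G1)$, $(G2)$ give
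\[
 \G(L^{c+\varepsilon})\leq\G(L^{c+\varepsilon}\setminus U)+\G(\overline U)\leq\G(L^{c-\varepsilon})+\G(K^c).
\]

Suppose that \eqref{descent} fails at a point $u_n$ for infinitely many $n$. We may assume that $u_n\rightharpoonup u$. Put $g_n:=\grad\Phi(u_n)$. By the mean value theorem,
\[
 \Phi(\eta_n(u_n))=I(u_n)-n^{-1}\langle\Phi'(v_n),g_n\rangle
\]
for some $v_n\in X$ with $\|v_n-u_n\|\leq n^{-1}\|g_n\|\to0$. We have $t_{v_n}\to1$ and $\mu(v_n)-\mu(u_n)\to0$, because $|\cdot|_2^2$, $D$ and $V$ are Lipschitz on bounded sets. Moreover $f(v_n)$ and $f(u_n)$ both tend to $f(u)$ in $H^{-1}$, by Lemma \ref{lem:f}. So $\Phi'(v_n)-\Phi'(u_n)\to0$ by \eqref{dPhi}, and we obtain
\[
 c-n^{-2}<I(u_n)-n^{-1}\big(\|g_n\|^2+o(1)\big),\qquad I(u_n)\leq c+n^{-2}.
\]
It follows that $I(u_n)\to c$ and $\|g_n\|^2\leq2n^{-1}+o(1)\to0$. By Lemma \ref{lem:PS}, a subsequence converges to a point of $K^c\subset U$. This is impossible, since $U$ is open and $u_n\notin U$.
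\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
The levels $E_{m,k}=c_k(m)$ are nondecreasing in $k$ by definition. Lemma \ref{lem:levels} gives $(i)$, $(ii)$, the thresholds $m_k$, and the equality $m_k=0$ under \eqref{key}.

Suppose that $E_{m,j}=\cdots=E_{m,j+l-1}=c<0$ for some $j,l\geq1$. For every $\varepsilon>0$ we have $\G(L^{c+\varepsilon})\geq j+l-1$ and $\G(L^{c-\varepsilon})\leq j-1$, so $\G(K^c)\geq l$ by Lemma \ref{lem:step}. Thus $K^c$ is nonempty, and it is infinite if $l\geq2$. We can therefore choose distinct solutions $w_j\in X_2$ with $I(w_j)=E_{m,j}$, one for each $j$ such that $E_{m,j}<0$.

It remains to show that $c:=\lim_{k\to\infty}E_{m,k}$ is zero. For every $\varepsilon>0$ we have $\G(L^{c+\varepsilon})=\infty$ and $\G(L^{c-\varepsilon})<\infty$. If $c$ were negative, then $\G(K^c)$ would be finite by $(G3)$, contradicting Lemma \ref{lem:step}.
\end{proof}

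\subsection{Proof of Theorem \ref{thm:one}}\label{subsect:one}

Now $X=X_1$ and $E_m=c_1(m)$. Lemma \ref{lem:levels} proves everything except $(ii)$ and $(iii)$. If $u\in S_s\cap X_1$ with $0<s<m$, then $E_m/m\leq\Phi_m(u)/m<I(u)/s$ by \eqref{compare}. In other words,
\begin{equation}\label{J}
 J(u):=I(u)-\frac{E_m}{m}|u|_2^2>0\qquad\text{for all }u\in X_1\text{ with }0<|u|_2^2<m.
\end{equation}
If $m^*>0$, we may take $m=m^*$ here, and then $J=I$. So $I>0=E_s$ on $S_s\cap X_1$ for $0<s<m^*$, which is $(iii)$.

To prove $(ii)$, let $m>m^*$ and let $\{u_n\}\subset S_m\cap X_1$ be a minimizing sequence, so that $J(u_n)\to0$. It is bounded by Lemma \ref{lem:lions} $(i)$. Since $V(u_n)\geq-I(u_n)\to-E_m>0$, the first inequality in \eqref{growth} shows that $|u_n|_q\not\to0$. By Lemma \ref{lem:lions} $(ii)$, after translating and passing to a subsequence, $u_n\rightharpoonup w\neq0$ in $X_1$. Then $|u_n-w|_2^2\to m-|w|_2^2<m$, so $J(u_n-w)\geq0$ for large $n$ by \eqref{J}. On the other hand, Lemma \ref{lem:f} and dominated convergence give
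\[
 J(u_n)-J(u_n-w)=\int_0^1\langle J'(u_n-\sigma w),w\rangle\,d\sigma\longrightarrow\int_0^1\langle J'(w-\sigma w),w\rangle\,d\sigma=J(w).
\]
Hence $J(w)\leq0$. As $0<|w|_2^2\leq m$, \eqref{J} forces $w\in S_m$, and then $I(w)=E_m$.

Finally, $w$ minimizes $\Phi_m=I\circ R_m$ on $X_1\setminus\{0\}$. So $\grad\Phi_m(w)$ is orthogonal to $X_1$, and it belongs to $X_1$ by Lemma \ref{lem:Phi}. It therefore vanishes, and $w$ solves \eqref{P}. \qed

\section{Multiple nonradial solutions in dimension five}\label{sect:five}

The condition $N-2M\neq1$ excludes $N=5$ from Theorem \ref{thm:many}. For the equation without mass constraint, Ji and Luo \cite{JiL26} recently covered this dimension with the following space. Identify $\R^5$ with the traceless symmetric $3\times3$ matrices, normed by $|x|^2=\operatorname{tr}(x^2)$, and let
\[
 Y:=\big\{u\in H^1(\R^5)~\big|~u(-x)=-u(x),~u(gxg^{-1})=u(x)\text{ for all }g\in SO(3)\big\}.
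\]
Its nonzero elements are nonradial and change sign. Our proof applies to it directly.

\begin{theorem}
Let $N=5$ and let $(f1)$--$(f5)$ hold. Then statements $(i)$--$(iv)$ of Theorem \ref{thm:many} are true when $X_2$ is replaced by $Y$, there and in the definition of $E_{m,k}$.
\end{theorem}

\begin{proof}
Like $X_2$, the space $Y$ is the common fixed space of a family of isometries $u\mapsto\pm u\circ g$ with $g$ orthogonal, so Section \ref{sect:functional} is unchanged. The definition of $X_2$ was used in only two other places. In Lemma \ref{lem:levels} we now take $P(x):=\det x$. In Lemma \ref{lem:lions} $(ii)$, with $Z=\{0\}$, we need the number of disjoint rotated copies of a unit cube centered at $y$ to tend to infinity with $|y|$. Let $\lambda_+\geq0\geq\lambda_-$ be the extreme eigenvalues of $y\neq0$. Conjugation by the rotations of the plane spanned by two corresponding eigenvectors moves $y$ around a circle of radius $(\lambda_+-\lambda_-)/\sqrt2\geq|y|/\sqrt6$. This provides the required copies.
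\end{proof}

\end{document}
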